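# Kurtz's central limit theorem on networks of arbitrarily slowly growing degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lücke, Heitzig, Koltai, Molkenthin and Winkelmann proved a law of large numbers for Markov jump processes on networks. Their hypothesis is that the propensities are uniformly within $o(1)$ of functions of the state shares. We show that, under two regularity conditions, the same hypothesis with no rate implies a functional central limit theorem around the mean, with the Gaussian limit of the well-mixed model. The result covers Erdős–Rényi, stochastic block and random regular graphs whenever the degree $d$ tends to infinity, and the initial state may depend arbitrarily on the graph. We also prove a quantitative converse to the law of large numbers. For i.i.d. initial states we identify the $1/d$ correction to the mean-field equation, with error $O(d^{-2})$ on every regular graph.

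## 1. Introduction

Theorem 3.1 of Lücke et al. [1] says that the state shares of a network process on $N$ vertices converge to the solution of an ODE if a closure defect $\Delta$ tends to zero. They verify this for the noisy voter model on Erdős–Rényi and block models with $d\gg\log N$, and on random regular graphs with $d\to\infty$. They leave the fluctuations open.

### Best previous results

**Laws of large numbers.**

- For rates linear in the neighbourhood, Keliger [3] characterised mean-field behaviour by quasi-randomness.
- For Lipschitz rates, Sridhar and Kar [4] obtained the error $O(\lambda+N^{-1/2})$, where $\lambda$ is a spectral parameter.
- Delmas et al. [5] treated SIS models with diverging degrees.
- Keliger and Ráth [6] proved variance bounds $O(1/N)$, and the tight error $O(1/d)$ for the vertex-wise mean-field system.
- For linear rates on block models with $d\ge N^\alpha$, Dionigi and Keliger [7] proved the error $O(d^{-1/2})$ in general and $O(d^{-1}+N^{-1/2})$ for homogeneous initial data. They showed by examples that both are tight.

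These results bound the error but do not identify it. Explicit correction terms are known for dense interactions [11].

**Central limit theorems.** The well-mixed case is due to Kurtz [2, Ch. 11]. For diffusions on graphs, the mean-field central limit theorem (CLT) was proved for $d\gg N^{3/4}$ by Coppini, Luçon and Poquet [8]. Shkolnikov and Yeung [9] reached $d\gg\sqrt N$ with i.i.d. initial data. That threshold is sharp for a spatial model [10], and [9] expects it to be sharp for Erdős–Rényi graphs. There are also CLTs in particular sparse settings: lattice systems [12], SI epidemics on configuration models [13], and the stationary noisy voter model [14].

### What is new

1. **Theorem 1** upgrades the law of large numbers of [1] to a functional CLT, with no rate assumed for $\Delta\to0$. It also bounds the mean-field error from below. For polynomial rates the upper and lower bounds match for each individual system.
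2. **Theorem 2** deduces the CLT on the random graphs of [1] for every $d\to\infty$, for smooth nonlinear rates and arbitrary graph-dependent initial states.
3. **Theorem 3** treats i.i.d. initial states. It proves the CLT on all regular graphs with $d\to\infty$ and computes the bias. For these jump processes the $\sqrt N$ threshold is sharp on Erdős–Rényi graphs, and it is caused only by a deterministic shift.

The main observation is an interpolation inequality. A uniformly small function with controlled second differences has a small discrete gradient. Hence the closure defect fluctuates by only $o(N^{-1/2})$, even when its size is much larger than $N^{-1/2}$.

## 2. Setting and results

### 2.1 General systems

As in [1], vertex $i\in[N]$ has a fixed class $s_i\in[K]$ and a state $x_i\in[M]$. It jumps from $m$ to $n\ne m$ at rate $a_i^{mn}(x)\ge0$, which vanishes unless $x_i=m$. The network enters only through these rates.

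Let $\tau_i^m f$ be $f$ with $x_i$ set to $m$, and put $\nabla_i^{mn}=\tau_i^n-\tau_i^m$. The process $X_t$ has semigroup $P_t$ and generator
$$\mathcal Lf=\sum_i\sum_{m\ne n}a_i^{mn}\nabla_i^{mn}f .$$
The state shares are $C(x)=\frac1N\sum_i e_{(x_i,s_i)}$, and $c^N(t)=C(X_t)$. For a transition $r=(m,k,n)$ put
$$v_r=e_{(n,k)}-e_{(m,k)},\qquad \pi_r(x)=\frac1N\sum_{i:s_i=k}a_i^{mn}(x).$$
Fix functions $\alpha_r:\mathbb R^{MK}\to\mathbb R$ that do not depend on $N$. Let $F=\sum_r\alpha_rv_r$ and $\mathcal D=\sum_r\alpha_rv_rv_r^\top$, and let $\phi_t$ be the flow of $\dot c=F(c)$. Define
$$\Delta=\max_{x,r}|\pi_r(x)-\alpha_r(C(x))|,\qquad R=\mathcal LC-F\circ C,\qquad \rho=\|R\|_\infty .$$
The hypothesis of [1] is $\Delta\to0$. Since $R=\sum_r(\pi_r-\alpha_r\circ C)v_r$, we have $\rho=O(\Delta)$.

For $S\subset[N]$, let $\nabla_S$ denote any product $\prod_{j\in S}\nabla_j^{m_jn_j}$. Taking the maximum over these products, put
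$$\delta_S(f)=\max\|\nabla_Sf\|_\infty,\qquad |f|_k=\sum_{|S|=k}\delta_S(f),\qquad \|f\|_{(k)}=\sum_{l=0}^k|f|_l .$$
We abbreviate $\delta_{\{j\}}$ and $\delta_{\{j,l\}}$ to $\delta_j$ and $\delta_{jl}$, and we set $\delta_S(a_i)=\sum_{m\ne n}\delta_S(a_i^{mn})$.

Fix $T>0$. Our standing assumption is:

**(A)** The $\alpha_r$ have $C^2$ norm at most $L$, and $\sum_{|S|\le2}\delta_S(a_i)\le L$ for every $i$.

To exclude vertices of overwhelming influence, we use the quantity $H$ defined by
$$\Gamma_{ij}=\delta_j(a_i),\qquad h_j=\sum_i\big(e^{(T+1)\Gamma}\big)_{ij},\qquad H=\frac1N\sum_jh_j^3 .$$

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $M,K,L,T$ and other fixed model parameters. They never depend on $N$ or on the network. All times lie in $[0,T]$.

The worst-case errors are
$$\mathrm{Bias}=\max_x\sup_t|\mathbb E_xc^N(t)-\phi_t(C(x))|,\qquad \mathrm{Err}=\max_x\mathbb E_x\sup_t|c^N(t)-\phi_t(C(x))|.$$

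Given $c(t)=\phi_t(c_0)$, *Kurtz's process* is the solution of
$$\xi(t)=\xi_0+\int_0^tDF(c(s))\xi(s)\,ds+\mathcal W(t).\tag{1}$$
Here $\mathcal W$ is a continuous centred Gaussian martingale, independent of $\xi_0$, with covariance $\int_0^t\mathcal D(c(s))\,ds$. We write
$$\xi^N=\sqrt N\,(c^N-\mathbb Ec^N),$$
and $\Rightarrow$ denotes weak convergence (in Skorokhod space for processes).

**Theorem 1.** Assume (A).

**(a)** We have
$$\mathrm{Bias}\lesssim\rho+N^{-1},\qquad \mathrm{Err}\lesssim\rho+N^{-1/2},\qquad \rho^{3/2}\lesssim \mathrm{Bias}+N^{-1}.$$
In particular, as $N\to\infty$, $\mathrm{Err}\to0$ if and only if $\rho\to0$. If $R$ is a sum of functions of at most $\ell$ vertices each, then, with constants also depending on $\ell$,
$$\mathrm{Bias}+N^{-1}\asymp\rho+N^{-1},\qquad \mathrm{Err}+N^{-1/2}\asymp\rho+N^{-1/2}.$$

**(b)** Let the initial states be independent, for instance deterministic. Suppose that $\mathbb Ec^N(0)\to c_0$ and $\xi^N(0)\Rightarrow\xi_0$. If $\Delta\to0$ and $H$ is bounded, then $\xi^N\Rightarrow\xi$.

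**(c)** Let the network and $X_0$ be random, with any joint law. Suppose that $\Delta\to0$ and $C(X_0)\to c_0$ in probability, and that $H$ is tight. Then, given the network and $X_0$, the conditional law of
$$\sqrt N\,\big(c^N-\mathbb E[c^N\mid\text{network},X_0]\big)$$
converges weakly, in probability, to the law of (1) with $\xi_0=0$.

The upper bounds in (a) are routine and are included for comparison. Assumption (A) and the bound on $H$ are additional to [1]. Section 7 shows that (b) fails without the second-difference bound, and also without the bound on $H$.

### 2.2 Graph models

For a graph with degrees $d_i$, let $W_{ij}=\mathbf 1_{i\sim j}/d_i$, with zero rows at isolated vertices. The *local model* has rates
$$a_i^{mn}(x)=\mathbf 1_{x_i=m}\,q^{s_i}_{mn}(Y_i),\qquad Y_i=\sum_jW_{ij}e_{(x_j,s_j)}.\tag{2}$$
The functions $q^k_{mn}\in C^2(\mathbb R^{MK})$ are nonnegative on $\{y\ge0,\ \sum y\le1\}$. The noisy voter models of [1], including the heterogeneous one, have affine $q$.

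In the *block model*, edges are independent with probabilities $dp_{s_is_j}/N$, for a fixed symmetric nonnegative matrix $p$. The class proportions converge to $(\omega_l)$, and $\bar p_k=\sum_lp_{kl}\omega_l>0$ for all $k$. Erdős–Rényi graphs are the case $p\equiv1$. Put
$$y^k(c)_{(n,l)}=p_{kl}c_{(n,l)}/\bar p_k,\qquad \alpha_{(m,k,n)}(c)=c_{(m,k)}\,q^k_{mn}(y^k(c)),$$
with $\alpha$ smoothly cut off outside a neighbourhood of the simplex. For regular graphs, and in Section 2.3, take $y^k(c)=c$.

**Theorem 2.** The local model satisfies (A) on every graph. On block models and on uniformly random $d$-regular graphs, $d\to\infty$ implies that $\Delta\to0$ in probability and that $H$ is tight. Hence the CLT of Theorem 1(c) holds however slowly $d$ grows.

### 2.3 The bias for i.i.d. initial states

Now let $K=1$ and $q\in C^4$, and let the initial states be i.i.d. with law $c_0$. In (2) we allow any stochastic matrix $W$ with zero diagonal. Put $w=\max_{ij}W_{ij}$ and $J=\mathbf 1\mathbf 1^\top/N$.

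Define the matrix $Q(y)$ by $Q(y)e_m=\sum_{n\ne m}q_{mn}(y)(e_n-e_m)$. Then $F(c)=Q(c)c$, and the flow preserves the simplex. Along $c=c(t)$ put
$$G=Q(c),\qquad Bu=DQ(c)[u]\,c,\qquad \Sigma=\operatorname{diag}(c)-cc^\top .$$
Thus $DF(c)=G+B$. Define linear maps on $M\times M$ matrices by
$$\Phi_1(uv^\top)=DQ(c)[u]\,v,\qquad \Phi_2(uv^\top)=\tfrac12D^2Q(c)[u,v]\,c .$$
For $z\in[-1,1]$, consider the following linear ODEs, whose dimension does not depend on $N$:
$$
\begin{aligned}
\dot V_z&=(G+zB)V_z+V_z(G+zB)^\top+\mathcal D(c), & V_z(0)&=\Sigma(0),\\
\dot\beta_z&=DF(c)\beta_z+z\Phi_1(V_z)+z^2\Phi_2(V_z), & \beta_z(0)&=0,\\
\dot\kappa&=G\kappa+\kappa G^\top+B\Sigma, & \kappa(0)&=0,\\
\dot b&=DF(c)b+\Phi_1(\kappa+\kappa^\top)+\Phi_2(\Sigma), & b(0)&=0 .
\end{aligned}
$$
Below, $\xi$ is (1) with $\xi_0\sim\mathcal N(0,\Sigma(0))$, and all errors are uniform in $t$.

**Theorem 3.**

**(a)** If $W$ is symmetric with eigenvalues $\lambda_1,\dots,\lambda_N$, then
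$$\mathbb Ec^N(t)=c(t)+\frac1N\sum_{k}\beta_{\lambda_k}(t)+O(w^2).$$
If also $w\to0$, then $\xi^N\Rightarrow\xi$. So the CLT holds on every sequence of $d$-regular graphs with $d\to\infty$, and this explicit centring can be used when $d\gg N^{1/4}$.

**(b)** Consider graphs with $d\to\infty$, $\max_i|d_i/d-1|\to0$ and $\|W-J\|_{\rm op}\to0$. Then $\xi^N\Rightarrow\xi$ and
$$\mathbb Ec^N(t)=c(t)+\frac{b(t)}d+o(d^{-1})+O\big((dN)^{-1/2}\big).$$
Consequently:

- if $\sqrt N/d\to\gamma<\infty$, then $\sqrt N(c^N-c)\Rightarrow\xi+\gamma b$;
- if $\sqrt N/d\to\infty$, then $d\,(c^N-c)\to b$ uniformly, in probability.

The graph conditions in (b) hold in probability for random regular graphs with $d\to\infty$ and for Erdős–Rényi graphs with $d\gg\log N$. Section 7 shows that $b\ne0$ for the asymmetric two-state voter model.

## 3. Three lemmas

Write $|\nabla_if|(x)=\max_{m,n}|\nabla_i^{mn}f(x)|$. Vector-valued functions are treated coordinatewise.

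The first lemma extends Liggett's first-order estimate [15, Ch. I.3] to higher differences.

**Lemma 4.** For $u_t=P_tf$,
$$\delta_S(u_t)\le\delta_S(f)+\int_0^t\sum_{\emptyset\ne A\subset S}\ \sum_{i\notin S\setminus A}\delta_A(a_i)\,\delta_{(S\setminus A)\cup\{i\}}(u_s)\,ds.\tag{3}$$
In particular,
$$\delta_j(P_tf)\le\sum_i\delta_i(f)(e^{t\Gamma})_{ij}.\tag{4}$$
If $k$ is fixed and $\max_i\sum_{|A|\le k}\delta_A(a_i)\lesssim1$, then $\|P_tf\|_{(k)}\lesssim\|f\|_{(k)}$.

*Proof.* Write the factors of $\nabla_S$ as $\nabla_j=\tau_j^+-\tau_j^-$, and let $\tau^\pm_A=\prod_{j\in A}\tau_j^\pm$. Iterate the product rule
$$\nabla_j(ag)=(\tau_j^-a)\nabla_jg+(\nabla_ja)\tau_j^+g .$$
Since $\nabla_i^{mn}u$ does not depend on $x_i$, this gives
$$\nabla_S\mathcal Lu=\mathcal L^S\nabla_Su+E_S(u),\tag{5}$$
where
$$\mathcal L^S=\sum_{i\notin S}\sum_{m\ne n}(\tau_S^-a_i^{mn})\nabla_i^{mn},$$
$$E_S(u)=\sum_{\emptyset\ne A\subset S}\ \sum_{i\notin S\setminus A}\ \sum_{m\ne n}\big(\tau^-_{S\setminus A}\nabla_Aa_i^{mn}\big)\big(\tau_A^+\nabla_{S\setminus A}\nabla_i^{mn}u\big).$$
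The operator $\mathcal L^S$ is a Markov generator, so its semigroup contracts the sup norm. Duhamel's formula gives (3). Iterating (3) for singletons gives (4).

Put $S'=(S\setminus A)\cup\{i\}$. Then $i\in S'$, $|S'|\le|S|$, and the triple $(A,S',i)$ determines $S$. Summing (3) over $|S|\le k$ therefore gives
$$\|u_t\|_{(k)}\le\|f\|_{(k)}+O(1)\int_0^t\|u_s\|_{(k)}\,ds .$$
Gronwall's lemma finishes the proof. ∎

**Lemma 5.** If the initial states are independent, then
$$\operatorname{Var}f(X_t)\le(1+LT)\sup_{s\le t}\mathbb E\sum_i|\nabla_iP_{t-s}f|^2(X_s).$$

*Proof.* The bracket of the martingale $s\mapsto P_{t-s}f(X_s)$ gives
$$\operatorname{Var}f(X_t)=\operatorname{Var}P_tf(X_0)+\int_0^t\mathbb E\sum_{i}\sum_{m\ne n}\big[a_i^{mn}(\nabla_i^{mn}P_{t-s}f)^2\big](X_s)\,ds .$$
By the Efron–Stein inequality, the first term is at most $\mathbb E\sum_i|\nabla_iP_tf|^2(X_0)$. Use (A) in the second. ∎

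The next lemma is a discrete Landau–Kolmogorov inequality. Its polynomial case is the argument of Filmus, Hatami, Keller and Lifshitz [16].

**Lemma 6.** For every real function $f$, every $x$ and every $\theta\in(0,1]$,
$$\sum_i|\nabla_if|(x)\le\frac4\theta\|f\|_\infty+2\theta|f|_2 .$$
If $f$ is a sum of functions of at most $\ell$ vertices each, the left side is at most $4\ell^2\|f\|_\infty$.

*Proof.* Fix a configuration $y$. Obtain $x^\theta$ from $x$ by replacing each $x_i$ with $y_i$, independently with probability $\theta$. The polynomial $g(\theta)=\mathbb Ef(x^\theta)$ satisfies $|g|\le\|f\|_\infty$ on $[0,1]$, and
$$g'(0)=\sum_i\nabla_i^{x_iy_i}f(x),\qquad |g''(\theta)|=\Big|\sum_{i\ne j}\mathbb E\,\nabla_i^{x_iy_i}\nabla_j^{x_jy_j}f(x^\theta)\Big|\le2|f|_2 .$$
Taylor's formula gives $|g'(0)|\le2\|f\|_\infty/\theta+\theta|f|_2$. In the polynomial case $\deg g\le\ell$, and Markov's inequality for polynomials gives $|g'(0)|\le2\ell^2\sup_{[0,1]}|g|$.

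Choose each $y_i$ first to maximise and then to minimise $\tau_i^{y_i}f(x)$. The two resulting values of $g'(0)$ differ by $\sum_i|\nabla_if|(x)$. ∎

## 4. Proof of Theorem 1

We have $\delta_S(\alpha_r\circ C)\lesssim N^{-|S|}$ for $|S|\le2$. So (A) gives
$$\|R\|_{(2)}\lesssim1,\qquad \delta_j(R)\lesssim N^{-1}\Big(1+\sum_i\Gamma_{ij}\Big).$$
Entrywise, $(I+\Gamma)e^{t\Gamma}\le e^{(T+1)\Gamma}$. Hence (4) yields
$$\delta_j(P_tR)+\delta_j(P_tC)\lesssim h_j/N.\tag{6}$$
Also $\|P_tR\|_\infty\le\rho$, and $|P_tR|_2\lesssim1$ by Lemma 4. Lemma 6 with $\theta=\min(1,\sqrt\rho)$ gives the key estimate, which is trivial if $\rho=0$:
$$\max_x\sum_i|\nabla_iP_tR|(x)\lesssim\sqrt\rho .\tag{7}$$

We also use Dynkin's formula,
$$c^N(t)=c^N(0)+\int_0^t\big[F(c^N(s))+R(X_s)\big]ds+\mathcal M_t .\tag{8}$$
The martingale $\sqrt N\mathcal M$ has jumps $O(N^{-1/2})$ and predictable bracket $\int_0^t\sum_r\pi_r(X_s)v_rv_r^\top ds$. By Doob's inequality, $\mathbb E\sup_t|\mathcal M_t|\lesssim N^{-1/2}$.

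### Part (a)

Equation (8) and Gronwall's lemma give the upper bound on Err.

For the bias we compare generators, as in refined mean-field theory [11]. The flow $\phi_t$ has bounded first and second derivatives, and $\partial_t\phi_t=D\phi_t\,F$. The total jump rate is $O(N)$ and the jumps of $C$ are $O(1/N)$. Differentiating $\mathbb E_x\phi_{t-s}(c^N(s))$ in $s$ therefore gives
$$\mathbb E_xc^N(t)-\phi_t(C(x))=\int_0^t\mathbb E_x\big[D\phi_{t-s}(c^N(s))R(X_s)\big]ds+O(N^{-1}).$$
This proves the upper bound on Bias.

Next, $D\phi_s=I+O(s)$ and $\|P_sR-R\|_\infty\le s\|\mathcal LR\|_\infty$. So the right side above equals
$$tR(x)+O\big(t^2(\rho+\|\mathcal LR\|_\infty)+N^{-1}\big).$$
Choose $x$ with $|R(x)|=\rho$. By (7) at time $0$, $\|\mathcal LR\|_\infty\lesssim\sqrt\rho$. Taking $t=\varepsilon\sqrt\rho$ with a small constant $\varepsilon$ gives $\rho^{3/2}\lesssim\mathrm{Bias}+N^{-1}$.

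In the polynomial case, Lemma 6 gives $\|\mathcal LR\|_\infty\lesssim\rho$. Taking $t=\varepsilon$ then gives $\rho\lesssim\mathrm{Bias}+N^{-1}$. The remaining claims follow from $\mathrm{Bias}\le\mathrm{Err}$.

### Part (b)

We isolate a criterion that is used again in Section 6.

**Proposition 7.** Assume (A), bounded $H$, and initial conditions as in Theorem 1(b). Suppose that
$$\sup_t\max_r\mathbb E|\pi_r(X_t)-\alpha_r(c^N(t))|\to0,\qquad \sup_tN\operatorname{Var}R(X_t)\to0.\tag{9}$$
Then $\xi^N\Rightarrow\xi$.

*Proof.* Lemma 5 and (6) give $\mathbb E|\xi^N(t)|^2\lesssim N^{-1}\sum_jh_j^2\le H^{2/3}$. The first condition in (9), together with (8) and Gronwall's lemma, gives $\mathbb E\sup_t|c^N-c|\to0$.

Hence the bracket of $\sqrt N\mathcal M$ converges in probability to $\int_0^t\mathcal D(c(s))\,ds$. The bracket is continuous and the jumps vanish uniformly. So the martingale CLT [2, Thm 7.1.4] gives $\sqrt N\mathcal M\Rightarrow\mathcal W$.

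Now reweight the initial law by a density proportional to $\psi(\xi^N(0))$, where $\psi$ is continuous and $1\le\psi\le2$. This preserves the martingale property and the convergence of the bracket, so the limit is again $\mathcal W$. It follows that $(\xi^N(0),\sqrt N\mathcal M)\Rightarrow(\xi_0,\mathcal W)$ with independent components.

Subtracting expectations in (8) gives
$$\xi^N(t)=\xi^N(0)+\int_0^tDF(c(s))\xi^N(s)\,ds+\sqrt N\mathcal M_t+\int_0^te^N(s)\,ds,$$
where
$$e^N=\sqrt N(R-\mathbb ER)+\sqrt N\big(F(c^N)-\mathbb EF(c^N)\big)-DF(c)\xi^N .$$
Expanding $F$ around $\mathbb Ec^N$, we find
$$\mathbb E|e^N|\lesssim(N\operatorname{Var}R)^{1/2}+N^{-1/2}\,\mathbb E|\xi^N|^2+|\mathbb Ec^N-c|\,\mathbb E|\xi^N| .$$
This tends to zero uniformly in time. The solution of a linear integral equation depends continuously on its driving path, so $\xi^N\Rightarrow\xi$. ∎

If $\Delta\to0$, the first condition in (9) is immediate. For the second, let $u=P_{t-s}R$. By Cauchy–Schwarz, (6) and (7), at every configuration
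$$\sum_i|\nabla_iu|^2\le\Big(\sum_i|\nabla_iu|\Big)^{1/2}\Big(\sum_i|\nabla_iu|^3\Big)^{1/2}\lesssim\frac{\rho^{1/4}H^{1/2}}N .$$
Lemma 5 gives $N\operatorname{Var}R(X_t)\lesssim\rho^{1/4}H^{1/2}\to0$. This proves (b).

### Part (c)

Given $\eta>0$, choose $H_0$ and $\varepsilon_N\to0$ such that the event
$$\{H\le H_0,\ \Delta+|C(X_0)-c_0|\le\varepsilon_N\}$$
has probability at least $1-\eta$ for large $N$. On these events, the Prokhorov distance from the conditional law to the limit tends to zero uniformly. Otherwise we could select a deterministic sequence of networks and initial states contradicting (b). ∎

## 5. Proof of Theorem 2

**Regularity.** Changing $x_j$ moves $Y_i$ by $O(W_{ij})$, and $Y_i$ does not depend on $x_i$. If $q\in C^k$, repeated use of the fundamental theorem of calculus gives
$$\delta_A(a_i)\lesssim\prod_{j\in A\setminus\{i\}}W_{ij}\qquad(|A|\le k).\tag{10}$$
The rows of $W$ sum to at most one, so (A) holds. Moreover $\Gamma\lesssim I+W$ entrywise.

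**Influence.** Put $\hat d_i=d_i/d$, and let the sums in this paragraph run over non-isolated vertices. For $n\ge1$, reversibility gives
$$\sum_i(W^n)_{ij}=\sum_i(W^n)_{ji}\,\hat d_j/\hat d_i .$$
By Jensen's inequality and $2\hat d_j^{2}\hat d_i^{-3}\le\hat d_j^{4}+\hat d_i^{-6}$,
$$\sum_j\Big(\sum_i(W^n)_{ij}\Big)^3\le\frac12\sum_{i,j}\hat d_j(W^n)_{ji}\big(\hat d_j^{4}+\hat d_i^{-6}\big)=\frac12\sum_i\big(\hat d_i^{5}+\hat d_i^{-5}\big).$$
Expanding the exponential in $h$ and using Minkowski's inequality, we obtain
$$H\lesssim1+\frac1N\sum_{i:d_i>0}\big(\hat d_i^{5}+\hat d_i^{-5}\big).\tag{11}$$
This is bounded on regular graphs. In the block model, $d_i$ is a sum of independent Bernoulli variables with mean $\asymp d$. Chernoff's bounds give $\mathbb E\hat d_i^5\lesssim1$ and
$$\mathbb E[\hat d_i^{-5};\,d_i\ge1]\lesssim1+d^5e^{-\Omega(d)}\lesssim1 .$$
So $H$ is tight.

**Closure defect.** Since $q$ is locally Lipschitz,
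$$\Delta\lesssim\max_x\frac1N\sum_i|Y_i-y^{s_i}(C(x))|.\tag{12}$$
When $y^k(c)=c$, Cauchy–Schwarz gives $\Delta\lesssim\|W-J\|_{\rm op}$.

For a uniformly random $d$-regular graph, the nontrivial adjacency eigenvalues are $O(\sqrt d)$ in absolute value with probability tending to one. This is proved in [19] for $d=O(N^{2/3})$ and in [20] for $N^\alpha\le d\le N/2$. Larger $d$ follows by taking complements. Hence $\|W-J\|_{\rm op}\to0$ and $\Delta\to0$ in probability.

For the block model, let $\mathbf A$ be the adjacency matrix and $\bar{\mathbf A}_{ij}=dp_{s_is_j}/N$. Put
$$\varepsilon=\frac1{Nd}\max_{\sigma,\sigma'\in[-1,1]^N}|\sigma^\top(\mathbf A-\bar{\mathbf A})\sigma'| .$$
The maximum is attained at sign vectors. For fixed signs, the diagonal contributes $O(d)$. The rest is a sum of independent centred variables bounded by $2$, with total variance $O(Nd)$. For fixed $\eta\in(0,1)$ and large $N$, Bernstein's inequality and a union bound give
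$$\mathbb P(\varepsilon>\eta)\le2\cdot4^Ne^{-\Omega(\eta^2Nd)}\to0 .$$
Take for $\sigma'$ the indicator of each set $\{j:(x_j,s_j)=(n,l)\}$, and then $\sigma'=\mathbf 1$. Uniformly in $x$, this gives
$$\frac1N\sum_i|\hat d_iY_i-\bar p_{s_i}y^{s_i}(C(x))|\lesssim\varepsilon,\qquad \frac1N\sum_i|\hat d_i-\bar p_{s_i}|\le\varepsilon+o(1).$$
Since $|Y_i|\le1$ and $\min_k\bar p_k>0$, (12) yields $\Delta\lesssim\varepsilon+o(1)$. ∎

## 6. Proof of Theorem 3

Here (10) holds for $|A|\le4$, so Lemma 4 applies with $k\le4$. Note that $w\ge1/N$ and $\sum_jW_{ij}^2\le w$.

### 6.1 Comparison with a product measure

Let $\nu_t=c(t)^{\otimes N}$. Taking the maximum over the choices of $\nabla_S$, put
$$\hat\delta^{\,t}_S(f)=\max|\nu_t(\nabla_Sf)|,\qquad \Theta_k^t(f)=\sum_{1\le|S|\le k}\hat\delta_S^{\,t}(f).$$
These quantities are dual to the $v$-functions of [17]. A dual hierarchy of this kind is used for exchangeable systems in [18].

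**Lemma 8.** For $s\le t$ and $k\in\{1,2\}$,
$$|\mathbb Ef(X_t)-\nu_t(f)|\lesssim w\|f\|_{(2)},\tag{13}$$
$$\Theta_k^s(P_{t-s}f)\lesssim\Theta_k^t(f)+w\|f\|_{(4)},\tag{14}$$
$$|\mathbb Ef(X_t)-\nu_t(f)|\lesssim w\,\Theta_2^t(f)+w^2\|f\|_{(4)}.\tag{15}$$

*Proof.* **Covariance bounds.** We use a standard interpolation. Let $x\sim\nu_s$, and obtain $x'$ by resampling each coordinate independently with probability $1-\theta$. Put $\psi(\theta)=\mathbb Eg_1(x)g_2(x')$, so that $\operatorname{Cov}_{\nu_s}(g_1,g_2)=\psi(1)-\psi(0)$. The $\theta$-derivative of the law of $(x_j,x_j')$ is
$$\Sigma=\tfrac12\sum_{m,n}c_mc_n(e_n-e_m)(e_n-e_m)^\top .$$
Therefore
$$\psi'(\theta)=\tfrac12\sum_j\sum_{m,n}c_mc_n\,\mathbb E\big[\nabla_j^{mn}g_1(x)\,\nabla_j^{mn}g_2(x')\big].$$
Bounding $\psi'$ gives the first inequality below. Bounding $\psi'(0)$ and $\psi''$ gives the second:
$$|\operatorname{Cov}_{\nu_s}(g_1,g_2)|\le\sum_j\delta_j(g_1)\delta_j(g_2),\tag{16}$$
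$$|\operatorname{Cov}_{\nu_s}(g_1,g_2)|\le\sum_j\delta_j(g_1)\hat\delta^{\,s}_j(g_2)+\sum_{|S|=2}\delta_S(g_1)\delta_S(g_2).\tag{17}$$

**Evolution equation.** Let $u=u_s=P_{t-s}f$ and $\bar a^{mn}=c_m(s)q_{mn}(c(s))$. Since $\dot c=\sum_{m\ne n}\bar a^{mn}(e_n-e_m)$, equation (5) gives
$$-\frac d{ds}\nu_s(\nabla_Su)=\sum_{i\notin S}\sum_{m\ne n}\nu_s\big[(\tau_S^-a_i^{mn}-\bar a^{mn})\nabla_i^{mn}\nabla_Su\big]+\nu_s(E_S(u)).\tag{18}$$
Under $\nu_s$, the vector $Y_i$ is independent of $x_i$, has mean $c(s)$, and has variance $O(w)$. Fixing two coordinates moves it by $O(w)$. Taylor's formula therefore gives
$$|\nu_s(\tau_S^-a_i^{mn})-\bar a^{mn}|\lesssim w\qquad(|S|\le2,\ i\notin S).\tag{19}$$
By (10), (16) and (19), the $i$-th term of the first sum in (18) is
$$\lesssim w\,\delta_{S\cup\{i\}}(u)+w\sum_{j\notin S\cup\{i\}}\delta_{S\cup\{i,j\}}(u).\tag{20}$$

**Proof of (13).** Take $S=\emptyset$, so that $E_S=0$. Integrate (18), using (20), Lemma 4, $\nu_0(u_0)=\mathbb Ef(X_t)$ and $\nu_t(u_t)=\nu_t(f)$.

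**Proof of (14).** Summed over $i$ and over $1\le|S|\le k$, the bound (20) is $O(w\|u\|_{(4)})$.

Next consider the term of $E_S(u)$ indexed by $(A,i,m,n)$. Put $S'=(S\setminus A)\cup\{i\}$ and $g=\nabla_{S\setminus A}\nabla_i^{mn}u$. Then
$$|\nu_s(\tau_A^+g)|\le\hat\delta^{\,s}_{S'}(u)+\sum_{j\in A\setminus S'}\delta_{S'\cup\{j\}}(u).$$
The function $\tau_A^+g$ does not depend on the coordinates in $A\cup S'$. So by (16), the $\nu_s$-mean of this term has absolute value at most
$$\delta_A(a_i)\,\hat\delta^{\,s}_{S'}(u)+\sum_{j\notin S'}\delta_{A\cup\{j\}}(a_i)\,\delta_{S'\cup\{j\}}(u).$$
Here $j\ne i$, and (10) gives
$$\sum_{|A|\le2}\delta_A(a_i)\lesssim1,\qquad \sum_{|A|\le2}\delta_{A\cup\{j\}}(a_i)\lesssim w .$$
Summing over $(A,S',i)$ as in Lemma 4, these terms contribute $O(\Theta_k^s(u)+w\|u\|_{(3)})$. Integrating (18) from $s$ to $t$ now yields
$$\Theta_k^s(u_s)\le\Theta_k^t(f)+O(1)\int_s^t\big(\Theta_k^{s'}(u_{s'})+w\|f\|_{(4)}\big)\,ds' .$$
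Gronwall's lemma gives (14).

**Proof of (15).** Take $S=\emptyset$ again, and use (17) in place of (16). This gives
$$\Big|\frac d{ds}\nu_s(u_s)\Big|\lesssim w\,\Theta_2^s(u_s)+w^2|u_s|_3 .$$
Insert (14) and integrate. ∎

### 6.2 Closing the moment equations

Put $\chi_i=e_{x_i}$, $Z_i=\chi_i-c(t)$ and $U_i=\sum_lW_{il}Z_l=Y_i-c(t)$. Expectations are taken at $X_t$.

**Lemma 9.** Let $i\ne j$. Consider a product of $n\in\{3,4,5\}$ entries of $U_i$, $Z_i$ and $Z_j$, in which $Z_i$ and $Z_j$ each supply at most one factor. Its expectation is $O(w^2)$.

*Proof.* Expand every $U_i$. This gives a weighted sum of products $f$ of $n$ entries of the $Z_l$, each with $\|f\|_{(4)}\lesssim1$. The terms involving exactly $n'$ distinct vertices have total weight $O(w^{n-n'})$, because each repeated index costs a factor at most $w$.

- If $n'\le n-2$, the weight is already $O(w^2)$.
- If $n'=n-1$, some vertex occurs exactly once. Then $\nu_t(f)=0$, and (13) gives $\mathbb Ef=O(w)$.
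- If $n'=n$, differencing in at most two vertices leaves a centred independent factor. Then $\nu_t(f)=\Theta_2^t(f)=0$, and (15) gives $\mathbb Ef=O(w^2)$. ∎

In particular $\mathbb E|U_i|^4=O(w^2)$. Let $\mu_i=\mathbb EZ_i$ and $\Lambda_{ij}=\mathbb EZ_iZ_j^\top$. By (13), $\mu_i=O(w)$ and $\Lambda_{ii}=\Sigma+O(w)$. For arrays such as $\Lambda$, the matrix $W$ acts on the vertex indices, while $G$ and $B$ act within each $M\times M$ block.

Expand $\mathcal L\chi_i=Q(c+U_i)(c+Z_i)$ to third order in $U_i$, with remainder $O(|U_i|^4)$. Distinct vertices never jump simultaneously, so Lemma 9 gives
$$\dot\mu_i=G\mu_i+B(W\mu)_i+\Phi_1\big((W\Lambda)_{ii}\big)+\Phi_2\big((W\Lambda W^\top)_{ii}\big)+O(w^2),\tag{21}$$
$$\dot\Lambda_{ij}=(\mathcal G\Lambda)_{ij}+O(w^2)\qquad(i\ne j),$$
where $\mathcal G\Lambda=G\Lambda+\Lambda G^\top+BW\Lambda+\Lambda W^\top B^\top$.

Define the array $V$ by
$$\dot V=\mathcal GV+I\otimes\mathcal D(c),\qquad V(0)=I\otimes\Sigma(0)=\Lambda(0).$$
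The matrix $\Sigma$ is the covariance of the indicator vector of a single chain with rates $q_{mn}(c(t))$. Hence $\dot\Sigma=G\Sigma+\Sigma G^\top+\mathcal D(c)$. So $\tilde V=V-I\otimes\Sigma$ satisfies
$$\dot{\tilde V}=\mathcal G\tilde V+W\otimes B\Sigma+W^\top\otimes\Sigma B^\top,\qquad\tilde V(0)=0.\tag{22}$$
Since $W$ is stochastic, $\mathcal G$ is bounded in the maximum-entry norm. Thus $\tilde V=O(w)$ entrywise, and $\Lambda_{ii}-V_{ii}=O(w)$.

In the equation for $\Lambda_{ij}-V_{ij}$ with $i\ne j$, diagonal blocks enter only with the coefficients $W_{ij}$ and $W_{ji}$. Gronwall's lemma therefore gives
$$\max_{i\ne j}|\Lambda_{ij}-V_{ij}|=O(w^2).$$
In (21), diagonal blocks have total weight $\sum_jW_{ij}^2\le w$. We may therefore replace $\Lambda$ by $V$ there.

Put $\bar\mu=\mathbb Ec^N-c$. Averaging (21) over $i$ gives $\bar\mu(0)=0$ and
$$\dot{\bar\mu}=DF(c)\bar\mu+\frac1N\sum_i\Big[\Phi_1\big((WV)_{ii}\big)+\Phi_2\big((WVW^\top)_{ii}\big)+B\big((W-J)\mu\big)_i\Big]+O(w^2).\tag{23}$$

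### 6.3 Part (a)

**The bias.** For symmetric $W$, the last term in the brackets of (23) sums to zero. Let $(\psi_k)$ be an orthonormal eigenbasis of $W$. By uniqueness for linear ODEs,
$$V=\sum_k\psi_k\psi_k^\top\otimes V_{\lambda_k}.$$
Hence $\sum_i(WV)_{ii}=\sum_k\lambda_kV_{\lambda_k}$ and $\sum_i(WVW^\top)_{ii}=\sum_k\lambda_k^2V_{\lambda_k}$. Comparing (23) with the equation for $\beta_z$ proves the expansion.

**The CLT.** We check the hypotheses of Proposition 7. The matrix $\Gamma\lesssim I+W$ has bounded row and column sums. So $\max_jh_j$ and $\|e^{s\Gamma}\|_{\rm op}$ are bounded. Since $c^N-c=\frac1N\sum_iU_i$ and $\mathbb E|U_i|\lesssim\sqrt w$, the first quantity in (9) is $O(\sqrt w)$.

For the second, let $f$ be a coordinate of $R$ and put $u=P_{t-s}f$. Then $\|u\|_{(4)}\lesssim1$, and $\delta_j(u)\lesssim1/N$ by (6). We bound the variances and the means of $\nabla_i^{mn}u(X_s)$ separately.

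*Variances.* For $j\ne l$, (10) gives
$$\sum_i\delta_{jl}(a_i)\lesssim W_{jl}+W_{lj}+\sum_iW_{ij}W_{il}\le3w .$$
So $\delta_{jl}(f)\lesssim w/N$. By (3) with $S=\{j,l\}$, the bounded column sums of $\Gamma$, and Gronwall's lemma, $\max_{j\ne l}\delta_{jl}(u)\lesssim w/N$.

Lemma 5 and (4) give $\operatorname{Var}g(X_s)\lesssim\sum_j\delta_j(g)^2$ for every $g$. Therefore
$$\sum_i\operatorname{Var}\nabla_i^{mn}u(X_s)\lesssim\sum_{i\ne j}\delta_{ij}(u)^2\lesssim w/N.\tag{24}$$

*Means.* We have $R=\frac1N\sum_iQ(Y_i)\chi_i-F(C)$. With $v=e_n-e_m$, Taylor's formula gives
$$N\,\nu_t(\nabla_j^{mn}R)=Gv+\sum_iW_{ij}Bv-DF(c)v+O(\sqrt w)=O(\sqrt w).$$
The three main terms come from $i=j$, from $i\ne j$, and from $F(C)$. They cancel because the columns of $W$ sum to one. Thus $\Theta_1^t(f)\lesssim\sqrt w$. Applying (13) to each $\nabla_i^{mn}u$ and then using (14), we get
$$\sum_i|\mathbb E\nabla_i^{mn}u(X_s)|\lesssim\Theta_1^s(u)+w\|u\|_{(3)}\lesssim\sqrt w .$$
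Each summand is $O(1/N)$, so the sum of their squares is $O(\sqrt w/N)$.

Together with (24) and Lemma 5, this gives $N\operatorname{Var}R(X_t)\lesssim\sqrt w\to0$. Proposition 7 applies.

### 6.4 Part (b)

Put $\lambda=\|W-J\|_{\rm op}$. We may assume $\lambda\le1$, so that $\|W\|_{\rm op}\le2$. By (11) and (12), $H$ is bounded and $\Delta\lesssim\lambda$. Theorem 1(b) gives $\xi^N\Rightarrow\xi$.

The last term in the brackets of (23) has average $O(\lambda w)$, because $\max_i|\mu_i|\lesssim w$.

For the other terms we use the Frobenius norm. We have $\|W\|_F\le\sqrt{Nw}$. Splitting off $J$ from one factor shows that any product of two matrices from $\{W,W^\top\}$ has Frobenius norm at most $\lambda\sqrt{Nw}+2$. Write
$$\tilde V=W\otimes\kappa+W^\top\otimes\kappa^\top+\mathcal E .$$
By (22) and the equation for $\kappa$, we have $\mathcal E(0)=0$. Moreover $\dot{\mathcal E}-\mathcal G\mathcal E$ is a sum of four such products, each tensored with a bounded matrix. The operator $\mathcal G$ is bounded in Frobenius norm, so
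$$\|\mathcal E\|_F\lesssim\lambda\sqrt{Nw}+1,\qquad\|\tilde V\|_F\lesssim\sqrt{Nw}.$$
Cauchy–Schwarz and $\operatorname{tr}W=0$ now give
$$\frac1N\sum_i(WV)_{ii}=\frac{\operatorname{tr}W^2}N\,\kappa+\frac{\operatorname{tr}WW^\top}N\,\kappa^\top+O\big(\lambda w+\sqrt{w/N}\big),$$
$$\frac1N\sum_i(WVW^\top)_{ii}=\frac{\operatorname{tr}WW^\top}N\,\Sigma+O\big(\lambda w+\sqrt{w/N}\big).$$
Both normalised traces, and $w$, equal $(1+o(1))/d$. Comparing (23) with the equation for $b$ proves the expansion. The two limits follow from $c^N=\mathbb Ec^N+N^{-1/2}\xi^N$.

Random regular graphs satisfy the graph conditions by Section 5. For Erdős–Rényi graphs with $d\gg\log N$, Chernoff's bound gives the degree condition. Also $\|\mathbf A-\mathbb E\mathbf A\|_{\rm op}=O(\sqrt{d\log N})$ with probability tending to one [21], which gives $\lambda\to0$. ∎

## 7. Sharpness

**The threshold $d\asymp\sqrt N$ occurs.** Take the two-state voter model $q_{mn}(y)=r_{mn}y_n+\tilde r_{mn}$, with $r_{12}\ne r_{21}$ and $c_0$ in the interior of the simplex. With $v=e_2-e_1$,
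$$\Sigma=c_1c_2\,vv^\top,\qquad Gv=-(q_{12}(c)+q_{21}(c))v,\qquad Bv=(r_{12}c_1+r_{21}c_2)v,$$
$$\Phi_1(vv^\top)=(r_{21}-r_{12})v,\qquad\Phi_2=0 .$$
For $t>0$, $\kappa(t)$ is therefore a positive multiple of $vv^\top$, and $b(t)$ is a positive multiple of $(r_{21}-r_{12})v$. On the graphs of Theorem 3(b), it follows that $\sqrt N(c^N-c)\Rightarrow\xi$ if and only if $d\gg\sqrt N$.

**For general initial states, the mean cannot be replaced by the ODE.** For the same model on a $d$-regular graph, with $S=\{i:x_i=2\}$,
$$R(x)=(r_{21}-r_{12})\Big(\frac{2e(S)}{Nd}-\frac{|S|^2}{N^2}\Big)v,$$
where $e(S)$ counts the edges inside $S$. For $1\ll d\ll N$, the discrepancy theorem of [22] provides a set $S$ with
$$\Big|e(S)-\frac d{N-1}\binom{|S|}2\Big|\gtrsim N\sqrt d .$$
Theorem 1(a) then gives $\mathrm{Bias}\gtrsim d^{-1/2}\gg N^{-1/2}$ on every such graph.

**The added hypotheses cannot be omitted.** Both examples use states $\{0,1\}$, and $C$ denotes the share of state $1$.

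- *Second differences.* Let $0\to1$ occur at rate $1$, and $1\to0$ at rate $1+N^{-1/2}\sin(\sqrt N(C-\frac12))$. Start from $C=\frac12$. Then $\Delta\le N^{-1/2}$, and $H$ and the sums of first differences are bounded. By generator convergence, $\sqrt N(C-\frac12)$ converges to the mean-zero diffusion $d\eta=-(2\eta+\frac12\sin\eta)\,dt+d\mathcal W$. This is not Kurtz's process.
- *Influence.* Let $\lfloor N^{3/4}\rfloor$ vertices other than vertex $1$ flip at rate $1+x_1$, and let all remaining vertices flip at rate $1$. Start from all zeros. Then (A) holds and $\Delta=O(N^{-1/4})$. However, the path of vertex $1$ causes fluctuations of order $N^{-1/4}$.
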